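# Symplectic singularities with smooth projective tangent cone

Claude

*Autonomous unpublished manuscript*

## Introduction

We give in this note a short proof of Beauville's characterization of minimal nilpotent orbits. Following [B2], a normal variety $V$ is said to have *symplectic singularities* if there is a closed, non-degenerate holomorphic 2-form $\varphi$ on $V_{\rm reg}$ which acquires no pole on any resolution of $V$. The basic example is the closure $\overline{\mathcal O}_{\min}$ of the smallest non-zero nilpotent orbit in a simple Lie algebra. It is a cone over a smooth projective variety, and this property of its tangent cone characterizes it:

**Theorem** (Beauville).— *Let $\mathrm o$ be an isolated singular point of a variety $V$ with symplectic singularities. If the projective tangent cone of $V$ at $\mathrm o$ is smooth, there is a simple complex Lie algebra such that the analytic germs $(V,\mathrm o)$ and $(\overline{\mathcal O}_{\min},0)$ are isomorphic.*

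Let $E$ be the exceptional divisor of the blow up of $\mathrm o$. The proof in [B2], the only one we know of in the literature, has three main steps. First, a vanishing theorem for twisted polyvector fields, based on [W], determines the discrepancy of $E$ and so provides a contact structure on $E$. Then $E$ is identified through [B1] and the classification of homogeneous contact manifolds [Bo]. Finally, Grauert's criterion [G] and a further vanishing theorem show that $V$ is a cone.

These steps can be avoided by proving *first* that $V$ is a cone. On the blow up, $\varphi$ has a primitive which is zero at every point of $E$ (§1). Our main observation is that, by Cartan's formula, the vector field dual to this primitive is locally $w\,\partial/\partial w$, where $w$ is an equation of $E$ (§2). No information on the degeneracy of $\varphi$ along $E$ is needed for this. The functions of weight one then map $V$ onto a neighbourhood of the vertex in a cone. They form a Lie algebra, and a few lines show that this algebra is simple and that the cone is its minimal orbit closure (§3). Beyond elementary complex geometry and Lie theory, we use only the Kodaira and Serre vanishing theorems, Hodge symmetry, Borel's fixed point theorem and the normality of $\overline{\mathcal O}_{\min}$.

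Several ideas are borrowed, although we prove all that we need of them. The vanishing of $\varphi$ on $E$ and the local form of its primitive are the starting point of [B2], (3.2). Kaledin [K] lifts Hamiltonian fields to a resolution and uses a primitive of $\varphi$ to construct a dilating vector field on any symplectic singularity, with no control on its weights. (That positive weights can always be achieved is a recent theorem resting on K-stability [X-Z]; we do not use it.) Building a tubular neighbourhood from an "Euler-like" vector field, possibly dual to a primitive of a symplectic form, is a known method in differential geometry ([B-L-M], [M]). The Lie algebra of weight one functions appears in [B1] and [N], and the transitivity argument in (3.1) is that of [B1], 1.7 and 1.8.

## 1. A primitive of the symplectic form

(1.1) We work in the analytic topology and shrink $V$ around $\mathrm o$ whenever this is useful. Let $\dim V=2r$, let $\mathfrak m$ be the ideal of $\mathrm o$, and let $f:X\to V$ be its blow up. The exceptional divisor $E=\operatorname{Proj}\bigoplus\mathfrak m^n/\mathfrak m^{n+1}$ is the projective tangent cone. It is a smooth Cartier divisor, so $X$ is smooth and $\varphi$ is a holomorphic form on $X$. Since $V$ is normal, $E$ is connected and $f_*\mathcal O_X=\mathcal O_V$. We write $i:E\hookrightarrow X$ for the inclusion and $L$ for the very ample line bundle $\mathcal O_X(-E)|_E=\mathcal O_E(1)$.

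Choose generators of $\mathfrak m$. Near a given point of $E$, one of them, say $u$, is an equation of $E$, and the quotients of the others by $u$ embed $E$ locally in an affine space. Hence $X$ has local coordinates of the form
$$u,\quad x_1=a_1/u,\ \dots,\ x_{2r-1}=a_{2r-1}/u,\qquad\text{with } u,a_j\in\mathfrak m .$$
For any vector field $v$ we have
$$v(x_j)=\frac{v(a_j)-x_j\,v(u)}{u}\,.\tag{1}$$

The sections of $\Omega^1_X(-E)$ are the 1-forms all of whose coefficients are divisible by $u$. If a function $h$ is zero on $E$, then $dh$ is such a form if and only if $h$ is divisible by $u^2$.

**Lemma 1.2.**— *Every holomorphic vector field $v$ on $V\smallsetminus\{\mathrm o\}$ extends to a vector field on $X$ tangent to $E$.*

*Proof*: By normality $v$ is a derivation of $\mathcal O_V$. Its local flow acts by local automorphisms of $V$, which must fix the unique singular point; thus $v(\mathfrak m)\subset\mathfrak m$. Therefore $v(u)$ and the $v(a_j)$ are divisible by $u$, and the $v(x_j)$ are holomorphic by (1). ∎

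**Lemma 1.3.**— *We have $i^*\varphi=0$ and $R^1f_*\mathcal O_X(-2E)=0$.*

*Proof*: The divisor of $\varphi^r$ is $kE$ with $k\ge0$, so $K_E=L^{-k-1}$ by adjunction. Kodaira's theorem gives $H^q(E,L^j)=0$ for $q\ge1$ and $j\ge0$. In particular $H^2(E,\mathcal O_E)=0$, hence $H^0(E,\Omega^2_E)=0$ by Hodge symmetry, and $i^*\varphi=0$.

For $j\ge 0$, the vanishing of $H^1(E,L^j)$ shows that the map
$$R^1f_*\mathcal O_X(-(j+1)E)\longrightarrow R^1f_*\mathcal O_X(-jE)$$
is onto. Since $\mathcal O_X(-E)$ is $f$-ample, these sheaves are zero for large $j$ by Serre's theorem (see [B-S], ch. IV, for the analytic version). Descending induction on $j$ gives the second assertion. ∎

**Proposition 1.4.**— *After shrinking $V$, there is a form $\alpha\in H^0(X,\Omega^1_X(-E))$ with $d\alpha=\varphi$.*

*Proof*: On a polydisc centred at a point of $E$, write $\varphi=du\wedge\beta+\gamma$, where $\beta$ and $\gamma$ do not involve $du$. We have $\partial\gamma/\partial u=d_x\beta$ because $\varphi$ is closed, and $\gamma|_{u=0}=0$ because $i^*\varphi=0$. Thus the 1-form obtained by integrating the coefficients of $\beta$ from $0$ to $u$ is a primitive of $\varphi$, and it is divisible by $u$.

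Cover $E$ by such polydiscs, with primitives $\alpha_p$. At a point of $E$ where $\alpha_p$ and $\alpha_q$ are both defined, there is a unique germ $h_{pq}$ vanishing on $E$ with $dh_{pq}=\alpha_p-\alpha_q$. It is divisible by $u^2$ (1.1). So $(h_{pq})$ is a cocycle on $E$ with values in the sheaf of germs $i^{-1}\mathcal O_X(-2E)$. Since $f$ is proper,
$$H^1\bigl(E,i^{-1}\mathcal O_X(-2E)\bigr)=\bigl(R^1f_*\mathcal O_X(-2E)\bigr)_{\mathrm o}=0 .$$
Hence $h_{pq}=h_p-h_q$ for some sections $h_p$ of that sheaf. The forms $\alpha_p-dh_p$ glue together in a neighbourhood of $E$ and give $\alpha$. ∎

## 2. The Liouville vector field

(2.1) Define the *Liouville field* $\xi$, and the *Hamiltonian field* $H_a$ of a function $a$ on $V$, by
$$\iota_\xi\varphi=\alpha,\qquad \iota_{H_a}\varphi=-da\qquad\text{on } V\smallsetminus\{\mathrm o\}.$$
By Lemma 1.2 these are holomorphic vector fields on $X$, tangent to $E$. We have $\alpha(H_a)=\varphi(\xi,H_a)=\xi(a)$, so Cartan's formula for the Lie derivative reads
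$$\mathcal L_{H_a}\alpha=\iota_{H_a}\varphi+d\bigl(\alpha(H_a)\bigr)=d\bigl(\xi(a)-a\bigr).\tag{2}$$

**Proposition 2.2.**— *Around each point of $E$ there are coordinates $(w,y_1,\dots,y_{2r-1})$ on $X$ in which $E=\{w=0\}$ and $\xi=w\,\partial/\partial w$.*

*Proof*: Let $a\in\mathfrak m$. Since $\alpha$ is divisible by $u$ and $H_a$ is tangent to $E$, the form $\mathcal L_{H_a}\alpha$ is divisible by $u$. The function $\xi(a)-a$ vanishes on $E$, so (2) gives
$$\xi(a)\equiv a \pmod{u^2}.$$
Apply this to $u$ and to the $a_j$. We get $\xi(u)=u+cu^2$ for some holomorphic function $c$, and by (1) each $\xi(x_j)$ is divisible by $u$. Thus $\xi=u\eta$, where $\eta$ is a holomorphic vector field with $\eta(u)=1+cu$.

In particular $\eta$ is transverse to $E$, so there are coordinates $(t,y)$ with $E=\{t=0\}$ and $\eta=\partial/\partial t$. The function
$$w=u\,\exp\Bigl(-\int_0^t c\,dt\Bigr)$$
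is again an equation of $E$, and we have $\xi(w)=w$ and $\xi(y_j)=0$. ∎

(2.3) Consider the space of functions of weight one,
$$\mathfrak g=\{a\in\mathcal O_{V,\mathrm o}\mid \xi(a)=a\}.$$
In the coordinates of Proposition 2.2, the solutions of $\xi(a)=a$ are the functions $w\,h(y)$. So each local section of $L=\mathcal O_X(-E)/\mathcal O_X(-2E)$ lifts to exactly one germ of solution. By uniqueness these lifts glue, and we obtain an isomorphism
$$\mathfrak g\xrightarrow{\ \sim\ }H^0(E,L).$$
Since $L$ is very ample, it embeds $E$ in the space $\mathbf P(\mathfrak g^*)$ of lines of $\mathfrak g^*$. Let $C\subset\mathfrak g^*$ be the cone over $E$. We shrink $V$ so that all elements of $\mathfrak g$ are defined on it, and define
$$\mu:V\to\mathfrak g^*,\qquad \langle\mu(x),a\rangle=a(x).$$

**Proposition 2.4.**— *After shrinking $V$, the map $\mu$ is a homeomorphism onto an open neighbourhood of $0$ in $C$, and is biholomorphic outside $\mathrm o$.*

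*Proof*: In the above coordinates $\mu\circ f(w,y)=w\,\nu(y)$, where $\nu(y)$ spans the line of $\mathfrak g^*$ corresponding to $y\in E$. In other words $\nu$ is a local frame of the tautological bundle $L^{-1}\subset E\times\mathfrak g^*$. Thus near $E$ the map $\mu\circ f$ lifts to a local isomorphism into the total space of $L^{-1}$, which is the identity from $E$ to the zero section. As $E$ is compact, this lift is an isomorphism between neighbourhoods of $E$. The maps $X\to V$ and $L^{-1}\to C$ are proper, contract $E$ to a point and are isomorphisms elsewhere, whence the result. ∎

## 3. Identification of the cone

(3.1) Let $a\in\mathfrak g$. By (2) the field $H_a$ preserves $\alpha$, hence also $\varphi$ and $\xi$; so it maps $\mathfrak g$ into itself. Therefore $\mathfrak g$ is a Lie algebra for the Poisson bracket $[a,b]=H_a(b)$. By the definition of this bracket, $\mu$ carries $H_a$ to the linear vector field $z\mapsto z\circ\operatorname{ad}(a)$ on $\mathfrak g^*$. These linear fields generate the coadjoint action of the adjoint group $G$ of $\mathfrak g$.

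Put $C^\times=C\smallsetminus\{0\}$; it is a closed connected submanifold of $\mathfrak g^*\smallsetminus\{0\}$. Outside $\mathrm o$ the map $\mu$ is an immersion, so the forms $da$ $(a\in\mathfrak g)$ span the cotangent spaces, and the fields $H_a$ span the tangent spaces. Hence
$$T_z(C^\times)=\{z\circ\operatorname{ad}(a)\mid a\in\mathfrak g\}$$
for $z\in C^\times$ close to $0$, and then for all $z\in C^\times$ by homogeneity. It follows that $G$ preserves $C^\times$ and that its orbits in $C^\times$ are open. Thus *$C^\times$ is a single coadjoint orbit*.

**Proposition 3.2.**— *The Lie algebra $\mathfrak g$ is simple.*

*Proof*: Let $\mathfrak a$ be a non-zero ideal, and $\pi:\mathfrak g^*\to\mathfrak a^*$ the restriction map. The kernel of $\pi$ is stable under $G$. It does not contain the orbit $C^\times$, because a non-zero element of $\mathfrak a$ is a non-zero function on $V$. So it meets the cone $C$ only at $0$. Hence $\pi|_C$ is finite, and is an immersion at a general point. This means that the forms $da$ $(a\in\mathfrak a)$ span the cotangent space at a general point of $V$. If $b\in\mathfrak g$ commutes with $\mathfrak a$, all these forms vanish on $H_b$. Then $H_b=0$, so $b$ is constant and $b=\xi(b)=0$.

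Thus every non-zero ideal has zero centralizer. In particular $\mathfrak g$ has no non-zero abelian ideal, so it is semi-simple. Since distinct simple factors commute, there is only one. ∎

(3.3) We can now finish the proof of the Theorem. Identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form. By Borel's theorem, a Borel subgroup of $G$ has a fixed point in the projective variety $E\subset\mathbf P(\mathfrak g)$. So $C^\times$ contains a highest root vector. The orbit of such a vector is $\mathcal O_{\min}$ ([C-M], §4.3), hence $C=\overline{\mathcal O}_{\min}$.

The orbit closure of a highest weight vector in an irreducible representation of $G$ is normal [V-P], so $C$ is normal. By Proposition 2.4 the map $\mu^{-1}$ is continuous, and holomorphic outside $0$; therefore it is holomorphic. Thus $\mu$ is an isomorphism of $(V,\mathrm o)$ onto $(\overline{\mathcal O}_{\min},0)$. ∎

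*Remark* 3.4.— Since $\varphi(H_a,H_b)=\langle\mu,[a,b]\rangle$, the isomorphism $\mu$ takes the given form $\varphi$ to the Kostant–Kirillov form. The equality $k=r-1$, on which the proof in [B2] depends, is here a by-product: we have $\mathcal L_\xi\varphi^r=r\varphi^r$, so in the coordinates of Proposition 2.2 the form $\varphi^r$ is $w^{r-1}h(y)\,dw\wedge dy_1\wedge\dots\wedge dy_{2r-1}$.
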